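\documentclass[onecolumn]{IEEEtran}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{cite}

\newtheorem{mydef}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\bs}{\boldsymbol}

\begin{document}

\title{Perfectly Secure Index Coding: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper, we revisit zero-error index coding with an eavesdropper, a common key and private keys. Mojahedian, Aref and Gohari showed that a generalized one-time pad is optimal for this problem up to a multiplicative constant. We give a short, self-contained proof of their theorem for both linear and non-linear codes, allowing randomized encoders. The idea is to fix one cipher text and to broadcast the common key in its place. Each receiver then knows its message up to a list no larger than the alphabet of its private key. A union bound removes the lists, and in the linear case a projection does. The proof uses no information measures, typical sequences or coding theorems, and does not pass through the $\epsilon$-error region. Finally, we show that a small modification covers weak secrecy and vanishing error.
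\end{abstract}

\section{Introduction}
\label{sec:intro}

In index coding, a server holds messages $M_1,\dots,M_t$ and broadcasts a single codeword to $t$ clients. Client $i$ must recover $M_i$, and already knows some of the other messages. This side information can shorten the broadcast. For instance, if every client knows all messages but its own, the sum of the messages serves everyone.

The problem goes back to Birk and Kol \cite{BK}. The best scalar linear code is given by the min-rank \cite{BBJK}, but non-linear codes \cite{LS} and long message blocks \cite{Alon} can do better. Allowing a vanishing probability of error does not increase the capacity \cite{LE}. Secrecy from an eavesdropper who knows some of the messages is treated in \cite{DSC,Ong,Liu}, and privacy among the clients in \cite{Private}.

We consider the model of Mojahedian, Aref and Gohari \cite{MAG}, which extends Shannon's cipher system \cite{Shannon} to index coding. The server shares one key with all clients and one more with each client, and the broadcast must be independent of the messages. The main theorem of \cite{MAG} expresses the cone generated by the secure rate region in terms of the conventional rate region.

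The difficult direction is the converse, and the only proof we know of is the original one. It first removes the private keys by coding over an interference channel, which introduces decoding errors. It then compresses the cipher text to rate $I(\bs M;C|K)\le H(K)$ by the covering lemma, repairs the reconstructions by Fano's inequality and the Slepian--Wolf theorem, and returns to zero error through \cite{LE}. Linear codes are treated separately, through the echelon form of a minimal code and an exchange lemma. A shortcut that fixes the value of the key is also noted in \cite{MAG}, for deterministic encoders without private keys.

In this paper we fix the \emph{cipher text}. Whatever the messages are, some choice of keys would have produced this cipher text. The server broadcasts the common key of that choice, and client $i$ tries all values of its private key to obtain a list that contains $M_i$. We then thin out the message sets so that only one entry of each list remains. This gives a conventional zero-error code directly.

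The ingredients are classical. That a possible cipher text is possible for every message is Shannon's observation \cite[Sec.~10]{Shannon}, and underlies the textbook counting bound on the number of keys. Our random thinning is a one-shot counterpart of the channel coding step in \cite{MAG}; the resolution of lists by short side information is studied in \cite{Gur}. Keeping a few random codebooks and announcing which one is in use goes back to Ahlswede \cite{Ahl}, and similar covering arguments are applied to index codes in \cite{Alon,LE}. No theorem from these works is assumed below.

Section~\ref{sec:model} recalls the model, and Section~\ref{sec:results} states the results. They are proved in Section~\ref{sec:proofs}, and Section~\ref{sec:conclusion} contains closing remarks.

\textbf{Notation.} We write $[t]=\{1,\dots,t\}$ and $[a]_+=\max(a,0)$. A random variable $X$ has alphabet $\mathcal X$ and values $x$. Tuples and index sets are bold, and $\bs m_{\bs S}=(m_j:j\in\bs S)$. Logarithms are to base $q$, where $q$ is the size of the field in statements about linear codes, and $q=2$ otherwise.

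\section{System Model}
\label{sec:model}

The model is that of \cite{MAG}. Receiver $i\in[t]$ wants $M_i$ and knows $\bs M_{\bs S_i}$, where the sets $\bs S_i\subseteq[t]\setminus\{i\}$ are fixed throughout. All alphabets are finite and non-empty, and $\mathcal M=\mathcal M_1\times\dots\times\mathcal M_t$.

\begin{mydef}[Secure Index Code]
\label{def:code}
The sender holds the messages $\bs M$, a uniform common key $K$, uniform private keys $K_1,\dots,K_t$, and private randomness $W$. The variables $\bs M,K,K_1,\dots,K_t,W$ are mutually independent. A secure index code is specified as follows.

1- Encoder: the cipher text is $C=f(\bs M,K,K_1,\dots,K_t,W)\in\mathcal C$.

2- Decoders: given any $\bs M=\bs m\in\mathcal M$, with probability one
\begin{equation}
\label{eq:decode}
m_i=g_i(C,\bs m_{\bs S_i},K,K_i),\qquad i\in[t].
\end{equation}

3- Perfect secrecy: the distribution of $C$ given $\bs M=\bs m$ is the same for all $\bs m\in\mathcal M$.

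4- Rate vector: the \emph{lengths} of the code are $l_i=\log|\mathcal M_i|$, $l_k=\log|\mathcal K|$, $l_{k_i}=\log|\mathcal K_i|$ and $l=\log|\mathcal C|$. If $l>0$, its rate vector is $(l_1,\dots,l_t,l_k,l_{k_1},\dots,l_{k_t})/l$.
\end{mydef}

A \emph{conventional} index code is a zero-error code with no keys and no secrecy requirement. By fixing $W$, we may take its encoder to be deterministic. We mark its lengths with primes, so its rate vector is $(l'_1,\dots,l'_t)/l'$.

\begin{mydef}[Linear Index Code]
A code of either kind is linear if its alphabets are vector spaces over a finite field $\mathbb F$, and its encoder and decoders are linear maps. Its lengths are then the dimensions of these spaces.
\end{mydef}

\begin{mydef}[Rate Regions]
The regions $\mathcal R_{\mathsf{Secure}}$ and $\mathcal R$ consist of the limits of rate vectors of secure and conventional codes, respectively. Allowing only linear codes gives $\mathcal R_{\mathsf{Secure-Linear}}$ and $\mathcal R_{\mathsf{Linear}}$.
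\end{mydef}

Our constructions preserve the field, so it does not matter whether $\mathbb F$ is fixed or may vary from code to code.

\begin{remark}
\label{rem:basic}
\emph{Running $n$ independent copies of a code multiplies all lengths by $n$. Hence every point of a region is approached by codes whose broadcast length tends to infinity. A conventional code has $l'_i\le l'$, because its codeword determines $m_i$ once the other messages are fixed. All four regions contain the zero vector: take messages and keys of length zero, and send one constant symbol.}
\end{remark}

\section{Main Results}
\label{sec:results}

\subsection{Generalized One-Time Pad Strategy}

We use the strategy of \cite{MAG} in the following form. Take a conventional code and integers $0\le a_i\le b_i$. Regard the code alphabet as an additive group, and add a uniform common key to the codeword. Next, lengthen message $i$ by $a_i$ new $q$-ary symbols. Append $b_i-a_i$ zeros to these symbols, add a private key of $b_i$ symbols, and broadcast the result as well.

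Each receiver can subtract its two keys and decode both parts of its message, while the cipher text is uniform for every $\bs m$. We thus obtain a secure code with
\begin{equation}
\label{eq:pad}
l_i=l'_i+a_i,\qquad l_k=l',\qquad l_{k_i}=b_i,\qquad l=l'+\sum_i b_i .
\end{equation}
It uses no private randomness, and it is linear if the conventional code is.

\subsection{Optimality up to a multiplicative constant}

\begin{theorem}[{\cite[Theorem 1]{MAG}}]
\label{thm:main}
Let $\bs r=(r_1,\dots,r_t,r_k,r_{k_1},\dots,r_{k_t})$ be non-negative, and put $s_i=[r_i-r_{k_i}]_+$. The following are equivalent:
\begin{align*}
(a):&\quad \alpha\cdot\bs r\in\mathcal R_{\mathsf{Secure}}\ \text{ for some }\alpha>0;\\
(b):&\quad \alpha\cdot(s_1,\dots,s_t,r_k,0,\dots,0)\in\mathcal R_{\mathsf{Secure}}\ \text{ for some }\alpha>0;\\
(c):&\quad (s_1/r_k,\dots,s_t/r_k)\in\mathcal R.
\end{align*}
Here $0/0=0$, and $s/0=\infty$ for $s>0$. The same equivalence holds for $\mathcal R_{\mathsf{Secure-Linear}}$ and $\mathcal R_{\mathsf{Linear}}$.
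\end{theorem}

The converse part comes from the following statement about a single code.

\begin{theorem}
\label{thm:oneshot}
Consider a secure index code with lengths $l_i$, $l_k$ and $l_{k_i}$.
\begin{enumerate}
\item[(i)] There is a conventional code with
\[
0\le [l_i-l_{k_i}]_+-l'_i\le\log(2t)\quad(i\in[t]),\qquad
0\le l'-l_k\le\log\Big(1+\sum_i l_i\Big).
\]
\item[(ii)] If the secure code is linear, there is a linear conventional code over the same field with $l'_i=[l_i-l_{k_i}]_+$ and $l'=l_k$.
\end{enumerate}
\end{theorem}

Part (ii) is the converse half of \cite[Theorem 2]{MAG}. Part (i) shows that it remains true for non-linear codes, up to logarithmic terms.

\subsection{Weaker security and reliability constraints}

The next result is not needed for Theorem~\ref{thm:main}. We include it because it follows from the same construction.

\begin{mydef}[Weak Secrecy and Vanishing Error]
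\label{def:weak}
A vector $\bs r$ is weakly achievable if, for every $\epsilon>0$, there are an encoder and decoders as in Definition~\ref{def:code} with rate vector within $\epsilon$ of $\bs r$, for which zero error and perfect secrecy are relaxed as follows. When $\bs M$ is uniform, \eqref{eq:decode} fails with probability at most $\epsilon$, and $I(\bs M;C)\le\epsilon H(\bs M)$.
\end{mydef}

\begin{theorem}[{\cite[Theorem 3(b)]{MAG}}]
\label{thm:weak}
If $\bs r$ is weakly achievable, then a positive multiple of $\bs r$ is achieved by zero-error, perfectly secure codes without private randomness.
\end{theorem}

In the proof of Theorem~\ref{thm:oneshot}, secrecy enters only through the following lemma.

\begin{lemma}
\label{lem:fix}
For every secure index code there are $c\in\mathcal C$ and maps $\kappa:\mathcal M\to\mathcal K$ and $\kappa_i:\mathcal M\to\mathcal K_i$ such that every $\bs m\in\mathcal M$ satisfies
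\begin{equation}
\label{eq:fix}
m_i=g_i\big(c,\bs m_{\bs S_i},\kappa(\bs m),\kappa_i(\bs m)\big),\qquad i\in[t].
\end{equation}
For a linear code, one can take $c=0$ and all these maps linear.
\end{lemma}

\section{Proofs}
\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:main}}

Statement (b) is statement (a) for the vector $(s_1,\dots,s_t,r_k,0,\dots,0)$, and this vector has the same statement (c) as $\bs r$. So it suffices to prove that (a) and (c) are equivalent for every $\bs r$.

\textbf{Proof of (c)$\Rightarrow$(a), linear and non-linear cases}: There are conventional codes, indexed by a real sequence $n\to\infty$, with $l'=nr_k$ and $l'_i/n\to s_i$. Indeed, if $r_k>0$, take the codes given by (c), with $l'\to\infty$, and put $n=l'/r_k$. If $r_k=0$, then (c) forces every $s_i$ to vanish, and the code with all lengths zero will do.

Apply \eqref{eq:pad} with $a_i=\lfloor n\min(r_i,r_{k_i})\rfloor$ and $b_i=\lfloor nr_{k_i}\rfloor$. Since $s_i+\min(r_i,r_{k_i})=r_i$, we get
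\[
\frac1n\,(l_1,\dots,l_t,l_k,l_{k_1},\dots,l_{k_t})\to\bs r,\qquad
\frac ln\to\sigma:=r_k+\sum_i r_{k_i}.
\]
If $\sigma>0$, this gives (a) with $\alpha=1/\sigma$. If $\sigma=0$, then $\bs r=\bs 0$, and (a) holds by Remark~\ref{rem:basic}.

\textbf{Proof of (a)$\Rightarrow$(c), linear and non-linear cases}: Scaling $\bs r$ does not change (c), so assume $\alpha=1$. Take secure codes with $l\to\infty$ whose rate vectors tend to $\bs r$. Since $\sum_i l_i=O(l)$, the conventional codes of Theorem~\ref{thm:oneshot} satisfy
\begin{equation}
\label{eq:limit}
l'_i/l\to s_i,\qquad l'/l\to r_k .
\end{equation}
If $r_k>0$, their rates $l'_i/l'$ tend to $s_i/r_k$, which is (c). If $r_k=0$, then $l'_i\le l'$ gives $s_i=0$ for all $i$. The vector in (c) is then zero, and lies in the region by Remark~\ref{rem:basic}. \qed

\subsection{Proof of Theorem \ref{thm:oneshot}}

\subsubsection{Proof of part (i)}
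With $c$ and $\kappa$ from Lemma~\ref{lem:fix}, define the lists
\[
\mathcal L_i(\bs m)=\big\{g_i(c,\bs m_{\bs S_i},\kappa(\bs m),z):z\in\mathcal K_i\big\}.
\]
The list $\mathcal L_i(\bs m)$ contains $m_i$, has at most $|\mathcal K_i|$ elements, and can be computed from $\kappa(\bs m)$ and $\bs m_{\bs S_i}$.

The new messages will be $x_i\in[N_i]$, where $N_i=\lceil|\mathcal M_i|/(2t|\mathcal K_i|)\rceil$. A \emph{codebook} $\phi$ is a tuple of maps $\phi_i:[N_i]\to\mathcal M_i$, and we write $\phi(\bs x)=(\phi_1(x_1),\dots,\phi_t(x_t))$. Call $\phi$ \emph{good for} $\bs x$ if
\[
\phi_i(y)\notin\mathcal L_i(\phi(\bs x))\qquad\text{for all }i\in[t]\text{ and all }y\in[N_i]\setminus\{x_i\}.
\]
Fix $\bs x$, and draw all values $\phi_i(y)$ independently and uniformly. For $y\ne x_i$, the value $\phi_i(y)$ is independent of $\phi(\bs x)$. Hence
\begin{equation}
\label{eq:union}
\Pr\big[\phi\text{ is not good for }\bs x\,\big|\,\phi(\bs x)\big]
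\le\sum_{i=1}^t(N_i-1)\frac{|\mathcal K_i|}{|\mathcal M_i|}<\frac12 .
\end{equation}
Now draw $T=1+\lfloor\sum_i l_i\rfloor$ independent codebooks. The expected number of tuples $\bs x$ for which none is good is at most $2^{-T}\prod_iN_i\le2^{-T}|\mathcal M|<1$. So we can fix $T$ codebooks such that every $\bs x$ has a good one among them.

To send $\bs x$, broadcast the index of its first good codebook $\phi$, together with $\kappa(\phi(\bs x))$. Receiver $i$ knows $\phi_j(x_j)$ for $j\in\bs S_i$, so it can compute $\mathcal L_i(\phi(\bs x))$. It recovers $x_i$ as the only $y$ for which $\phi_i(y)$ lies in this list.

This code has zero error, with $l'=l_k+\log T$ and $l'_i=\log N_i$. The stated bounds follow, since $u_i/(2t)\le N_i\le u_i$ for $u_i=\max(|\mathcal M_i|/|\mathcal K_i|,1)$. \qed

\subsubsection{Proof of part (ii)}
Take $c=0$ and linear maps in Lemma~\ref{lem:fix}. The subspace $\mathcal V_i=\{g_i(0,0,0,z):z\in\mathcal K_i\}$ of $\mathcal M_i$ has dimension at most $l_{k_i}$. So there is a projection $P_i$ of $\mathcal M_i$ onto a subspace $\mathcal U_i$ of dimension $[l_i-l_{k_i}]_+$ such that $P_i$ vanishes on $\mathcal V_i$.

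Restrict each $m_i$ to $\mathcal U_i$, and broadcast $\kappa(\bs m)$, which has length $l_k$. Applying $P_i$ to \eqref{eq:fix} removes the private key and leaves
\[
m_i=P_i\,g_i\big(0,\bs m_{\bs S_i},\kappa(\bs m),0\big).
\]
This is a linear decoder for receiver $i$. \qed

\subsection{Proof of Theorem \ref{thm:weak}}

It suffices to prove statement (c), because the proof of (c)$\Rightarrow$(a) uses no private randomness. Take a code as in Definition~\ref{def:weak}, with $\epsilon\le1/2$. For $c\in\mathcal C$, let $\mathcal A_c$ be the set of those $\bs m$ for which \eqref{eq:fix} holds with some choice of keys. Then $\Pr[\bs M\notin\mathcal A_C]\le\epsilon$. Fix $c$ with $|\mathcal A_c|$ largest, and let $\rho=|\mathcal A_c|/|\mathcal M|>0$. Conditioning on whether $\bs M\in\mathcal A_C$ gives
\[
(1-\epsilon)H(\bs M)\le H(\bs M|C)\le h(\epsilon)+\epsilon H(\bs M)+\log|\mathcal A_c|,
\]
where $h$ is the binary entropy. Thus $\log(1/\rho)\le h(\epsilon)+2\epsilon\sum_i l_i$. As $l\ge1$ and $\sum_i l_i=O(l)$, this is $o(l)$ when $\epsilon\to0$.

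Passing to $n$ copies, with cipher text $(c,\dots,c)$ and the set $\mathcal A=\mathcal A_c^n$, multiplies $\log(1/\rho)$ and all lengths by $n$. So we may assume that $l\to\infty$, and that \eqref{eq:fix} holds on a set $\mathcal A\subseteq\mathcal M$ of density $\rho=2^{-o(l)}$.

Repeat the proof of Theorem~\ref{thm:oneshot}(i), now also requiring $\phi(\bs x)\in\mathcal A$ for $\phi$ to be good for $\bs x$. Since $\phi(\bs x)$ is uniform, \eqref{eq:union} shows that $\phi$ is good for $\bs x$ with probability at least $\rho/2$. Therefore $T=1+\lfloor(2/\rho)\sum_i l_i\rfloor$ codebooks suffice, because $|\mathcal M|e^{-\rho T/2}<1$. We still have $\log T=o(l)$, so \eqref{eq:limit} holds, and (c) follows as before. \qed

\subsection{Proof of Lemma \ref{lem:fix}}

Choose a cipher text $c$ that has positive probability for some message tuple. By perfect secrecy, it has positive probability for every $\bs m$. Let $\kappa(\bs m),\kappa_1(\bs m),\dots,\kappa_t(\bs m)$ be the keys in an outcome that produces $c$ and has positive probability given $\bs M=\bs m$. Then \eqref{eq:decode} gives \eqref{eq:fix}.

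For a linear code, subtract the identity \eqref{eq:fix} for $\bs 0$ from the one for $\bs m$:
\[
m_i=g_i\big(0,\bs m_{\bs S_i},\kappa(\bs m)-\kappa(\bs 0),\kappa_i(\bs m)-\kappa_i(\bs 0)\big).
\]
Use these differences to define new maps on a basis of $\mathcal M$, and extend them linearly. With the new maps and $c=0$, both sides of \eqref{eq:fix} are linear in $\bs m$. They agree on a basis, and hence everywhere. \qed

\section{Conclusion}
\label{sec:conclusion}

We gave an elementary proof that the conventional index coding region determines the cone of the secure region. Once a cipher text is fixed, the common key acts as a conventional codeword, and the private keys only bound the sizes of the receivers' lists. This yields a one-shot converse that is exact for linear codes and loses only logarithmic terms in general. The construction does not use the length of the cipher text, so, like the theorem of \cite{MAG}, it does not determine the largest admissible factor $\alpha$.

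\end{document}
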